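\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Spreading of damage in the Ising chain at finite temperature:
exact mappings and rigorous bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze the spreading of damage in the kinetic Ising chain without
approximations. We construct algorithms of finite range $R$ whose damage
is exactly a directed percolation process at every temperature. For large
$R$ we prove that they have a single, sharp transition, at which the
survival probability vanishes continuously, and we locate it up to a
constant factor. A general healing criterion shows that, within a wide
class of algorithms, the lowest temperature $T_R$ at which damage can
spread obeys $2J/k_BT_R=\ln R+O(1)$. For the family that connects the
heat-bath and Hinrichsen-Domany algorithms, we reduce the damage exactly
to a three-state automaton and prove that both phases occur at finite
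temperature.
\end{abstract}

\maketitle

\section{Introduction}

The transition probabilities of a kinetic Ising model \cite{glauber} fix
the statistics of one copy of the system. They do not fix the behavior of
two copies driven by the same random numbers. Whether a difference between
the copies, the damage, heals or spreads depends also on the algorithm
that turns random numbers into spins \cite{grass,hwd}. The Ising chain
with the Derrida-Weisbuch (DW) dynamics \cite{dw} is the simplest example.
Damage heals under the heat-bath (HB) algorithm, while simulations of the
Hinrichsen-Domany (HD) algorithm show spreading at high temperature
\cite{hd}.

Tom\'e, Arashiro, Drugowich de Fel\'{\i}cio and de Oliveira \cite{tado}
connected these two algorithms by a one-parameter family. They mapped its
damage onto the Domany-Kinzel (DK) automaton \cite{dk} at infinite
temperature. At finite temperature they estimated the critical line by a
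pair approximation and by simulations. Their findings agree with
Grassberger's conjecture \cite{grass} that such transitions generically
belong to the class of directed percolation.

The link with directed percolation has also been studied for damage in the
DK automaton itself \cite{bagnoli} and in automata with randomly drawn
rules \cite{ds,nahum}. On the rigorous side, Bramson and Neuhauser
\cite{bn} proved survival for small random perturbations of a class of
two-state automata. For the HD algorithm and the family of
Ref.~\cite{tado} we know of no published proof that both phases occur at
finite temperature.

In this paper we obtain three results at finite temperature. First, we
derive the stationary correlation of the signed damage exactly, for a
general algorithm, together with a criterion for healing. Second, we
introduce algorithms whose damage is a directed percolation process at
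{\it all} temperatures. They have a sharp transition at any $T>0$ once
their range exceeds a fixed multiple of the correlation length, and the
criterion shows that a range of this order is necessary. Third, we extend
the mapping of Ref.~\cite{tado} to all temperatures and bound the critical
line of that family from both sides.

\section{Single system}

Let $J>0$ be the coupling and $\beta=1/k_BT$. Unless stated otherwise,
$0<T<\infty$. We use the abbreviations
\begin{equation}
p=\frac1{1+e^{4\beta J}},\qquad \gamma=1-2p=\tanh2\beta J,
\end{equation}
\begin{equation}
c=\tanh^2\beta J,\qquad \ell=\cosh^2\beta J .
\end{equation}
At low temperature $2\ell$ is asymptotic to the correlation length.

The DW automaton splits into two independent space-time sublattices. We
keep one of them and halve all distances, so that the sites of row $t$ are
the points $x\in{\bf Z}+t/2$. The {\it parents} of $x$ are the sites
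$x\pm1/2$ of the preceding row, and their spins are denoted by
$\sigma_\pm$. A prime marks the next time step. Given the present row, the
new spins are independent, with means
\begin{equation}
\langle\sigma'_x\rangle=\frac\gamma2(\sigma_-+\sigma_+).
\label{dw}
\end{equation}

For odd $R$, let $N(x)$ be the set of $R+1$ sites of the preceding row
within distance $R/2$ of $x$. An {\it algorithm of range $R$} gives
$\sigma'_x$ as a fixed function of the spins in $N(x)$ and of a random
number $\xi_x$, in such a way that (\ref{dw}) holds. The random numbers of
different sites and times are independent and uniform in $[0,1]$.

The family of Ref.~\cite{tado} has $R=1$. For $0\le a\le p$ it can be
written as
\begin{equation}
\sigma'_x=\begin{cases}
+1, & 0<\xi_x<a,\\
\sigma_-\sigma_+, & a<\xi_x<p,\\
\min(\sigma_-,\sigma_+), & p<\xi_x<1/2,\\
\max(\sigma_-,\sigma_+), & 1/2<\xi_x<1-p,\\
-\sigma_-\sigma_+, & 1-p<\xi_x<1-a,\\
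-1, & 1-a<\xi_x<1.
\end{cases}
\label{fam}
\end{equation}
The HD algorithm is $a=0$. The members with $p<a\le1/2$, among them HB,
have the same joint transition probabilities as $a=p$ \cite{tado}.

We introduce a second family, of range $R$, with a parameter $0\le b\le p$.
The random number selects one of three operations.

(i) With probability $\gamma$, the site copies one of its parents, each
with the same chance.

(ii) With probability $2(p-b)$, it receives a fair random sign.

(iii) With probability $2b$, an independent fair sign is drawn for each
configuration of $N(x)$. The site receives the sign attached to the actual
configuration.

Operations (ii) and (iii) give a spin of zero mean, so (\ref{dw}) holds
for all $b$ and $R$. The case $b=0$ is the noisy voter form of the
dynamics \cite{gm}. Operation (iii) uses a random truth table, as in the
annealed Kauffman model, whose damage is known to be a directed
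percolation process \cite{ds}.

\section{Coupled system}

Let $\sigma$ and $\tau$ evolve with the same random numbers. The signed
damage and the Hamming distance are
\begin{equation}
s_x=\frac{\sigma_x-\tau_x}2,\qquad \Psi=\langle s_x^2\rangle .
\end{equation}
We say that damage {\it heals} if the survival probability of a single
damaged site decays exponentially in time, uniformly in the initial spins.
Then $\Psi$ decays exponentially for every initial pair. Indeed, a spin at
time $t$ depends on $Rt+1$ initial spins, which can be changed one at a
time. We say that damage {\it spreads} if a single damaged site survives
forever with positive probability and if, starting from independent
uniformly random configurations, $\Psi$ stays bounded away from zero.

For the family (\ref{fam}) the signed damage is by itself a probabilistic
cellular automaton, given in Table I. To see this, suppose that one parent
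has damage $s=\pm1$ and the other is undamaged. Whatever the undamaged
spin is, one of the two products in (\ref{fam}) gives $s'=s$ and the other
gives $s'=-s$. Exactly one of the minimum and the maximum transmits $s$.
If both parents have damage $s$, only the minimum and the maximum transmit
it. If their damages are opposite, nothing is transmitted, because all six
functions are symmetric. At $p=1/2$ the sign becomes irrelevant, and we
recover the DK automaton of Ref.~\cite{tado}, with $p_1=1-2a$ and $p_2=0$.

\begin{table}
\caption{Transition probabilities of the signed damage for the family
(\ref{fam}), valid at all temperatures. Here $s=\pm1$.}
\begin{tabular}{|c|c|c|c|}
\hline
parents & $s$ & $-s$ & $0$\\
\hline
$(0,0)$ & $0$ & $0$ & $1$\\
$(s,0)$, $(0,s)$ & $\frac12-a$ & $p-a$ & $\frac12-p+2a$\\
$(s,s)$ & $1-2p$ & $0$ & $2p$\\
$(s,-s)$ & $0$ & $0$ & $1$\\
\hline
\end{tabular}
\end{table}

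Now take any algorithm, and let $S_k=\langle s_xs_{x+k}\rangle$ in a
translation invariant state. Both replicas obey (\ref{dw}), and distinct
sites use independent random numbers. As in Glauber's solution for a
single system \cite{glauber}, it follows that
\begin{equation}
S'_k=h(S_{k-1}+2S_k+S_{k+1}),\qquad k\ge1,
\label{rec}
\end{equation}
where $h=\gamma^2/4=c/(1+c)^2$. The algorithm enters only in the equation
for $S_0=\Psi$. The stationary solutions of (\ref{rec}) are combinations
of $c^k$ and $c^{-k}$, and $S_k$ is bounded. Hence every stationary,
translation invariant state satisfies
\begin{equation}
\langle s_xs_{x+k}\rangle=\Psi\,c^{k},\qquad k\ge0.
\label{sum}
\end{equation}
The factor $c^k$ is the equilibrium spin correlation. Relations of a
similar kind, for damage maintained by a pinned spin, were found by
Coniglio {\it et al.} \cite{coniglio}.

\section{Healing criterion}

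Consider the probability that a site becomes damaged, maximized over the
configurations of the two replicas. We call this maximum $\nu$ when no
parent is damaged, $\alpha$ when exactly one is, and $1-\mu$ when both are
damaged with the same sign. Equation (\ref{dw}) implies $\alpha\le1/2+p$
and $\mu\le2p$. In this section we show that {\it damage heals for every
algorithm with $\mu>0$ and}
\begin{equation}
2\alpha-1+(R-1)\nu<\mu\sinh^2\beta J .
\label{crit}
\end{equation}

Start from one damaged site and redefine
$S_k=\sum_x\langle s_xs_{x+k}\rangle$. Equation (\ref{rec}) still holds,
and $|S_k|\le S_0$. Let $W$ be the mean number of adjacent pairs with
exactly one damaged site. Let $A$ and $E$ be the mean numbers of adjacent
pairs damaged with equal and with opposite signs. Then
\begin{equation}
S_0=W/2+A+E,\qquad S_1=A-E,
\end{equation}
so that $W/2\le S_0-S_1$ and $A\ge S_1$.

A site with undamaged parents can become damaged only if $N(x)$ contains
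damage. Each boundary of the damaged set accounts for at most $(R-1)/2$
such sites. Therefore
\begin{equation}
S'_0\le\alpha W+(1-\mu)A+E+\nu(R-1)W/2 .
\end{equation}
With $g=\max\{0,\,2\alpha-1+(R-1)\nu\}$ this gives
\begin{equation}
S'_0-S_0\le gS_0-(g+\mu)S_1 .
\label{s0}
\end{equation}

To eliminate $S_1$ we use $Z=\sum_{k\ge1}c^kS_k$. By (\ref{rec}) and
$h(1+c)^2=c$, all terms with $k\ge2$ cancel in its increment:
\begin{equation}
Z'-Z=h(cS_0-S_1).
\end{equation}
Thus $F=S_0-(g+\mu)Z/h$ satisfies
\begin{equation}
F'-F\le-[\mu c-g(1-c)]\,S_0 .
\label{F}
\end{equation}
The bracket is positive by (\ref{crit}), since $\sinh^2\beta J=c/(1-c)$.
Equivalently, $g+\mu<\mu/(1-c)$. Using $|Z|\le cS_0/(1-c)$, we obtain
\begin{equation}
|F-S_0|\le\mu\frac{(1+c)^2}{(1-c)^2}S_0
=\frac{\mu S_0}{4p(1-p)}\le\frac{S_0}{2(1-p)} .
\end{equation}
As $p<1/2$, the quantity $F$ lies between two positive multiples of $S_0$.
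By (\ref{F}) both decay exponentially. Since $S_0$ is the mean number of
damaged sites, the criterion is proved.

\section{Relation with directed percolation}

For the algorithm (i)--(iii), the variables $\eta_x=s_x^2$ have a closed
dynamics. Operation (i) copies the damage of a parent and operation (ii)
removes damage. Operation (iii) gives independent signs to the two
replicas whenever they differ in $N(x)$. Given the past, the sites are
thus damaged independently, with probability
\begin{equation}
\frac\gamma2(\eta_-+\eta_+)+b\max_{y\in N(x)}\eta_y .
\label{dp}
\end{equation}

Label the space-time sites independently as {\it left}, {\it right},
{\it open} or {\it closed}, with probabilities $\gamma/2$, $\gamma/2$, $b$
and $2p-b$. A left or right site receives a bond from the corresponding
parent. An open site receives bonds from all of $N(x)$, and a closed site
receives none. The set reached by directed paths from a given initial set
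also evolves by (\ref{dp}). Hence {\it at every temperature the damage has
exactly the law of this directed percolation cluster}.

We now show that for $R>500\,\ell$ there is a single critical value $b_c$,
with
\begin{equation}
\frac{2p\ell}{R+\ell}\le b_c\le\frac{500\,p\ell}{R}<p .
\label{bc}
\end{equation}
{\it Damage heals for $b<b_c$ and spreads for $b>b_c$, and the survival
probability vanishes continuously at $b_c$.}

\subsection{Bounds on the critical line}

From (\ref{dp}) we read $\alpha=\gamma/2+b$, $\nu=b$ and $\mu=2p-b$. The
criterion (\ref{crit}) becomes $(R+\ell)b<2p\ell$, which gives the lower
bound.

For the upper bound let $n=\lceil1/(4p)\rceil$. A {\it strip} is a
half-open interval of length $4\ell$, taken over $2n-1$ consecutive rows.
Choose a site of its last row within $1/2$ of the center, and follow the
bonds backward through left and right sites. The strip is
{\it successful} if this path stays inside it and stops at an open site in
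one of the first $n$ rows.

The path stops in those rows with probability
\begin{equation}
\gamma^{n-1}(1-\gamma^n)\ge\tfrac12(1-e^{-1/2}).
\end{equation}
The site where it stops is open with probability $b/(2p)$. Independently,
its steps are fair and equal to $\pm1/2$. By Kolmogorov's inequality, the
probability that the displacement exceeds $2\ell-1=[4p(1-p)]^{-1/2}$
within $2n-2$ steps is at most $(2n-2)p(1-p)\le1/2$. A strip is therefore
successful with probability at least $b/(21p)$.

Form a block from $K=\lceil30p/b\rceil\le31p/b$ adjacent strips, and call
it good if one of them is successful. This has probability at least
$1-e^{-30/21}>3/4$. For $i+k$ even, place block $(i,k)$ on the $i$th
interval of length $4\ell K$, with first row $kn$. The blocks are disjoint
and hence independent.

Suppose that $(i,k)$ and $(i\pm1,k+1)$ are good. The path in the first
block occupies every row from $(k+1)n-1$ to $(k+2)n-2$. It is thus present
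one row before the open site of the second block, at a distance less than
$8\ell K$. If $b\ge500p\ell/R$, this distance is less than $R/2$, and a
bond joins the two paths. The threshold $p_s$ of directed site percolation
on the square lattice is at most $3/4$ \cite{liggett}. So good blocks
percolate, and by translation invariance a given site starts an infinite
path with positive probability.

\subsection{Sharpness and continuity}

We use the decision-tree method of Duminil-Copin, Raoufi and Tassion
\cite{drt}, which has been applied to attractive automata
\cite{hartarsky}. A related sharpness result for additive particle systems
is given in Ref.~\cite{cs}.

Let $\theta_t$ be the probability that a given site of row $0$ is
connected to row $t$. Let $\rho_t$ be the probability that a given site of
row $t$ is reached from row $0$. Denote either of them by $f_t$. Call a
site pivotal if the event occurs when that site is open and fails when it
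is closed. Then $df_t/db$ is the mean number of pivotal sites, and
redrawing a label can change the event only at a pivotal site.

Suppose that a randomized procedure decides the event while reading each
label with probability at most $\delta$. The inequality of
Ref.~\cite{osss} bounds the variance of the indicator of the event by
$\delta$ times the sum, over sites, of the probability that redrawing the
label changes it. Hence
\begin{equation}
f_t(1-f_t)\le\delta\,\frac{df_t}{db}.
\end{equation}

Only the labels in the light cone of the given site matter. For
$\theta_t$, choose $k$ uniformly in $\{1,\dots,t\}$. Moving backward from
row $k$, read the labels of the sites connected to that row. If the given
site is connected to it, read everything. This gives
$\delta\le(2/t)\sum_{k<t}\theta_k$.

For $\rho_t$, choose $k$ uniformly in $\{0,\dots,t-1\}$. Moving forward,
read the label of $x$ only if $N(x)$ contains a site reached from row $k$.
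If the given site is reached, read everything. This gives
$\delta\le[(R+2)/t]\sum_{k<t}\rho_k$.

A site is closed with probability at least $p$, so $1-f_t\ge p^{R+1}$ for
$t\ge1$. In both cases
\begin{equation}
\frac{df_t}{db}\ge\frac{p^{R+1}}{R+2}\,
\frac{t\,f_t}{\sum_{k<t}f_k}.
\end{equation}
By Lemma 3.1 of Ref.~\cite{drt}, a bounded convergent sequence of
increasing functions obeying such an inequality has a threshold. Below it
$f_t$ decays exponentially, and above it $\lim f_t>0$. Each of $\theta_t$
and $\rho_t$ is at most $Rt+1$ times the other, so they have the same
threshold $b_c$. For independent random initial configurations
$\Psi\ge\rho_t/2$. This proves healing below $b_c$, spreading above it,
and (\ref{bc}).

Finally, consider attractive automata of a given finite range in which
each site is emptied with positive probability whatever its neighbors are.
Bezuidenhout and Gray \cite{bg} proved that among these, survival from one
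site is an open condition (see Ref.~\cite{hartarsky} for this
formulation). The automaton (\ref{dp}) is of this kind, so
$\theta=\lim\theta_t$ vanishes at $b_c$. As a decreasing limit of
continuous increasing functions, $\theta$ is right continuous. It is
therefore continuous at $b_c$.

\subsection{Lowest spreading temperature}

Consider all algorithms of range $R$ with
\begin{equation}
\nu\le2p,\qquad\mu\ge p .
\label{class}
\end{equation}
The first inequality is automatic at sites whose parents are aligned, and
restricts only the way ties are broken. The second requires opposite
domains to heal with at least half the largest possible probability. Both
families of Section II satisfy (\ref{class}).

In this class the left side of (\ref{crit}) is at most $2pR$. So every
member heals if $2R<\sinh^2\beta J$, while the algorithm (i)--(iii) with
$b=p$ spreads if $R>500\cosh^2\beta J$. The infimum $T_R$ of the
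temperatures at which some member spreads therefore obeys
\begin{equation}
\frac{2J}{k_BT_R}=\ln R+O(1),\qquad R\to\infty .
\label{TR}
\end{equation}

\section{Nearest-neighbor algorithms}

We turn to algorithms with $R=1$ whose joint transition probabilities have
the reflection and up-down symmetries. Here $T=\infty$ is allowed. A site
with one damaged parent is damaged with probability exactly $\alpha$, and
we write $\epsilon=1-\alpha$. Let $q$ be the largest probability of damage
when both parents are damaged.

Among three spins at most two pairs disagree. Applying this to the outputs
for the inputs $++$, $--$, $+-$, and for the inputs $+-$, $-+$, $++$, we
find
\begin{equation}
q\le2\epsilon .
\label{tri}
\end{equation}
For the family (\ref{fam}), $\alpha=1/2+p-2a$ and $q=\gamma$.

We show below that {\it damage heals if}
\begin{equation}
q<1\quad\text{and}\quad\alpha<p_s,
\label{h1}
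\end{equation}
{\it or if}
\begin{equation}
q\le\alpha\quad\text{and}\quad
3\alpha-2<\alpha(\alpha-q)(4-5\alpha),
\label{h2}
\end{equation}
{\it and that it spreads if}
\begin{equation}
\epsilon\le10^{-8}.
\label{sp}
\end{equation}

The HD algorithm thus heals for $p<p_s-1/2$ and spreads for
$k_BT/J\ge10^8$. With the series estimate $p_s\simeq0.7055$
\cite{jensen}, the healing bound lies at $k_BT/J\simeq2.96$. The pair
approximation and the simulations of Ref.~\cite{tado} place the transition
at $2.836$ and $4.35$, respectively. At infinite temperature, (\ref{h2})
gives healing for $a\ge0.136$, where the same two methods give $1/6$ and
$0.0955$. At both ends of the line the healing bound is closer to the
simulations than the pair approximation is.

If $q=1$, then $\alpha\le1/2$. The damage is then dominated by the DK
automaton with $p_1=1/2$ and $p_2=1$, whose finite clusters die with
probability one. Since $\alpha\le1/2+p$, no algorithm of this section
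spreads damage for $p<p_s-1/2$. For this class of algorithms, that region
is an algorithm-independent phase in the sense of Ref.~\cite{hwd}.

\subsection{Healing}

For $2/3\le\alpha<p_s$, Eq.~(\ref{tri}) gives $q\le\alpha$. The damage is
then dominated by subcritical directed site percolation, whose survival
probability decays exponentially \cite{ab}.

In the other cases we follow the edge of the damage, a method familiar
from directed percolation \cite{durrett}. Let $r$ be the rightmost damaged
site and $\chi=\eta_{r-1}$. Let $\pi_i$ be the probability, given the
past, that the site $r+1/2-i$ of the next row is damaged. Then
$\pi_0=\alpha$ and $\pi_i\le\max(\alpha,q)$. Moreover, $\pi_1=\alpha$ if
$\chi=0$ and $\pi_1\le q$ if $\chi=1$. Let $I$ be the first index that is
damaged, so that $r'=r+1/2-I$.

In each of three cases we find a quantity $Y$ with negative mean
increment, for every sequence $(\pi_i)$ obeying these constraints. We may
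assume $\langle I\rangle<\infty$, as otherwise the mean increment is
$-\infty$.

(a) Let $\alpha\le1/2$ and $q<1$. Then
$\langle I\rangle\ge\epsilon/\max(\alpha,q)>1/2$, and we take $Y=r$.

(b) Let $1/2<\alpha<2/3$. All $\pi_i$ are at most $2\epsilon<1$. Hence
$\langle I\rangle\ge1/2$, and $\langle I\rangle\ge3\epsilon/2$ if
$\chi=0$. Take $Y=r+d\chi$ with $d=(3\epsilon-1)/4>0$. Since
$\langle\chi'\rangle\le2\epsilon$, the mean increment is at most
$-d(1-2\epsilon)$ if $\chi=1$ and at most $-d$ if $\chi=0$.

(c) Let (\ref{h2}) hold with $\alpha\ge2/3$. Take $Y=r-d\chi$, where
\begin{equation}
d=\frac{\epsilon(\alpha-q)}{\alpha(1+v)},\qquad v=\alpha(\alpha-q).
\end{equation}
The mean $C_i$ of $I-i+d\chi'$, given $I\ge i$, satisfies
\begin{equation}
C_i=d\pi_i\pi_{i+1}+(1-\pi_i)(1+C_{i+1}).
\end{equation}
Write $C_i=C+1-\pi_i/\alpha+\Delta_i$, with $C=\alpha d+\epsilon/\alpha$.
Then
\begin{equation}
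\Delta_i=(\alpha-\pi_{i+1})\Big[\frac{1-\pi_i}\alpha-d\pi_i\Big]
+(1-\pi_i)\Delta_{i+1}.
\label{Delta}
\end{equation}
The bracket is at least
$\epsilon/\alpha-d\alpha=\epsilon/[\alpha(1+v)]>0$. The $\Delta_i$ are
bounded below and $I$ is almost surely finite, so iteration of
(\ref{Delta}) gives $\Delta_i\ge0$. The case $i=0$ then gives
$\Delta_0\ge d\chi$. The mean increment of $Y$ is therefore
\begin{equation}
\frac12-C_0+d\chi\le\frac12-C
=\frac12-\frac{\epsilon(1+2v)}{\alpha(1+v)},
\end{equation}
which is negative by (\ref{h2}).

The admissible sequences form a compact set. If the increment is truncated
from below, its mean depends continuously on finitely many $\pi_i$, and it
decreases as the truncation is relaxed. Hence a single truncation leaves
the mean uniformly negative. For small $u>0$ it follows that
$\langle e^{uY}\rangle$, with extinct histories counted as zero, decays
exponentially in time. By reflection the same holds for the left edge. If
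damage started at the origin is alive, its right edge is nonnegative or
its left edge is nonpositive. This proves (\ref{h1}) and (\ref{h2}).

\subsection{Spreading}

For $\epsilon=0$ the damage follows the deterministic exclusive-or rule
and spreads \cite{hd}. For small $\epsilon>0$ the statement is of the type
proved in Ref.~\cite{bn}. Here $\eta$ need not be a Markov process, and we
give a direct proof. We steer a walker along damaged sites and then
compare with directed percolation. Put
\begin{equation}
z=1+\frac\epsilon5,\qquad m=\frac2\epsilon\ln\frac1\epsilon,\qquad D=7m .
\end{equation}
For $0<\epsilon\le10^{-8}$,
\begin{equation}
\alpha^m\le\epsilon^2,\qquad z^m\le\epsilon^{-2/5},\qquad
2z^{m-D}\le\epsilon^2 .
\label{num}
\end{equation}
By (\ref{tri}), no site is damaged with conditional probability greater
than $\alpha$.

A {\it run} is a maximal interval of damaged sites. A damaged site is
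{\it regular} if its run extends at most $m$ sites to each side of it. The
walker sits at a regular site $x$, in a run $[x_1,x_2]$, and follows a
prescribed guide $y$ that moves at most $1/20$ per step.

If $x\le y$, the walker faces right. It moves forward to $x_2+1/2$ if that
site is damaged, and otherwise backward to $x_1-1/2$. If $x>y$, the rule
is reflected. The walker {\it fails} if both sites are undamaged, if its
new site is not regular, or if $|x'-y'|>D$. Each of the two sites has
exactly one damaged parent. The first two kinds of failure thus have
probability at most $\epsilon^2+2\alpha^m\le3\epsilon^2$ per step.

Let $j$ be the number of consecutive damaged sites just behind the walker.
We define a weight $w$ from the first two sites behind it:
\begin{equation}
w=\begin{cases}
1/12 & \text{if the second is undamaged,}\\
1/6 & \text{if only the second is damaged,}\\
z^j-1 & \text{if both are damaged.}
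\end{cases}
\label{w}
\end{equation}
Let $\Phi=z^{|x-y|}(1+\epsilon w)$, with $\Phi'=0$ after a failure of the
first two kinds. We claim that, given the past,
\begin{equation}
\langle\Phi'\rangle\le\Phi+2z^m .
\label{Phi}
\end{equation}

By symmetry let the walker face right. If it passes the guide, then
$\Phi'\le z^{m+1}(1+\epsilon z^m)\le2z^m$. It therefore suffices to bound
the mean of $z^{y'-x'}(1+\epsilon w')$ by $\Phi$, with $w'$ computed from
the sites to the left of $x'$. Given the move, these sites are still
independent, with their original probabilities.

If the first two of them are damaged, the conditional mean of $w'$ is at
most
\begin{equation}
\frac{\epsilon z^2}{1-\alpha z}-1\le\frac14+\epsilon .
\label{quarter}
\end{equation}
So the mean of $w'$ never exceeds $1/4+\epsilon$. Let $\bar w$ be its mean
given a forward move.

In the third case of (\ref{w}), the site $x'-2$ has two damaged parents.
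It is damaged with probability at most $2\epsilon$, and so
$\bar w\le1/12+\epsilon$.

In the first case there are two possibilities. Either $x_2-1$ is damaged,
and $x'-1$ has two damaged parents, or $x_2=x$ and $x'-2$ has none. The
sites $x'-1$ and $x'-2$ are then both damaged with probability at most
$2\epsilon$, and so $\bar w\le1/6+\epsilon$.

In the second case we use $\bar w\le1/4+\epsilon$. Since $j\le1$ in the
first two cases, we always have
\begin{equation}
\bar w+z^j-1\le w+\tfrac1{12}+2\epsilon .
\end{equation}

A forward move decreases $y-x$ by at least $9/20$. A backward move has
probability at most $\epsilon$ and increases $y-x$ by at most $j+1$. The
mean to be bounded, divided by $z^{y-x}$, is thus at most
\begin{align}
&\alpha z^{-9/20}(1+\epsilon\bar w)+\epsilon z^{j+1}(1+\epsilon)
\nonumber\\
&\quad\le1+\epsilon(\bar w+z^j-1-0.09)+4\epsilon^2z^m\nonumber\\
&\quad\le1+\epsilon w-\epsilon/150+6\epsilon^2z^m .
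\end{align}
By (\ref{num}) this is at most $1+\epsilon w$, which proves (\ref{Phi}).

Run the walker for $t_0=\lceil120D\rceil$ steps, starting with $x=y$.
Define
\begin{equation}
M_t=z^{-D}\Phi_t+4\epsilon^2(t_0-t)
\end{equation}
before failure, and $M_t=1$ from the failure on. At a failure of the third
kind $z^{-D}\Phi\ge1$. So (\ref{num}) and (\ref{Phi}) show that $M_t$ is a
nonnegative supermartingale, with $M_0\le5\epsilon^2t_0$.

For $i+k$ even, let the {\it brick} $(i,k)$ consist of the sites with
$|x-5Di|<5D$ in rows $kt_0$ to $(k+1)t_0$. Its two {\it ports} are the
positions $5Di\pm5D/2$, each shared with one of the bricks $(i\pm1,k+1)$.
The brick is {\it fed} if its first row has a regular site within distance
$D$ of a port. From the leftmost such site we start two walkers, with
guides moving uniformly to the two ports. The guides travel at most $6D$,
so their speed is admissible. The brick is {\it bad} if it is fed and one
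of its walkers fails. A fed brick that is not bad feeds both
$(i\pm1,k+1)$.

Before failing, the walkers stay within $9D/2$ of the center, and each
step examines only sites within $2m+3<D/2$ of them. The sum of their two
supermartingales thus depends only on the damage inside the brick. It ends
at a value at least $1$ if the brick is bad. Bricks with the same $k$ are
disjoint, so at each step these sums change independently given the past,
and their product is a supermartingale. Conditioning on successive values
of $k$, we find that any $n$ given bricks are all bad with probability at
most $\delta^n$, where now
\begin{equation}
\delta=10\epsilon^2t_0<1/300 .
\end{equation}

We finish with the usual contour argument \cite{durrett}. Suppose that no
infinite directed path of bricks that are not bad starts at $(0,0)$. The
bricks reached are then enclosed by a contour of some length $n\ge4$,
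which forces at least $n/4$ specified bricks to be bad. There are at most
$3^{n-2}$ such contours. For any $\delta\le1/256$ the total probability is
at most
\begin{equation}
\sum_{n\ge4}3^{n-2}\delta^{n/4}<\frac12 .
\label{peierls}
\end{equation}
A single damaged site placed at a port therefore survives with probability
greater than $1/2$.

For independent random initial configurations, we also call a brick with
$k=0$ bad if it is not fed. These events are independent. Each has
probability below $10^{-4}$, since one isolated damaged site near a port
feeds the brick. We declare the bricks with $k<0$ not bad and apply
(\ref{peierls}) backward in time. With probability greater than $1/2$, a
given brick is then fed and not bad, and so contains damage in every row.
Hence $\Psi\ge1/(20D+2)$ at all times, which proves (\ref{sp}).

\section{Conclusion}

We have shown that an exact relation between damage in the Ising chain and
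directed percolation does not require infinite temperature. The algorithms
introduced here have this property at all temperatures. For large range
their transition is sharp, with a continuous survival probability, and
their critical line is fixed up to a constant factor by (\ref{bc}). Within
the class (\ref{class}), the smallest range that allows spreading at low
temperature is of the order of the correlation length. For the family of
Tom\'e {\it et al.} we have found a closed three-state dynamics and proved
that both phases exist at finite temperature.

Several questions remain open. The constant in (\ref{sp}) is far from the
simulated threshold, $\epsilon\approx0.2$. We have not proved that the
family (\ref{fam}) has only one critical line, and we have not determined
critical exponents. The law (\ref{TR}) does not cover algorithms for which
full damage is absorbing, or which read the other sublattice. One such
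algorithm is the three-spin rule of Ref.~\cite{hd}, for which damage
always spread in the simulations reported there.

\end{document}
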